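\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\M{{\mathrm M}}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator\var{var}

\title{The sharp variation bound for the centered maximal function\\ up to three peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is conjectured that the centered Hardy--Littlewood maximal operator on the real line does not increase the variation.
We prove this for all functions with at most three peaks, and for all functions whose superlevel sets have at most two components.
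The general conjecture remains open.

The proof rests on the fact that the maximal function decreases pointwise along the total variation flow.
\end{abstract}

\begingroup
\renewcommand\thefootnote{}\footnotetext{%
2020 \textit{Mathematics Subject Classification.} 42B25, 26A45.\\
\textit{Key words and phrases.} Centered maximal function, variation, sharp constant, total variation flow.}
\endgroup

\section{Introduction and main results}

For a locally integrable function $f:\R\to[0,\infty)$ and a bounded interval $I$ write
\[
f_I=\frac1{|I|}\int_If,
\qquad
\M f(x)=\sup_{r>0}f_{(x-r,x+r)},
\qquad
\var(f)=\sup_{x_0<\dots<x_n}\sum_{i=1}^n|f(x_i)-f(x_{i-1})|.
\]
The basic regularity result for the centered maximal operator $\M$ is due to Kurka.

\begin{theorem}[\cite{Kurka}]
For every $f:\R\to[0,\infty)$ with $\var(f)<\infty$ we have $\var(\M f)\le240004\var(f)$.
\end{theorem}

It is conjectured that in fact
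\begin{equation}\label{eq_conjecture}
\var(\M f)\le\var(f),
\end{equation}
see \cite{BCHP,BW,CW}.
This would be sharp, since equality holds for the characteristic function of a bounded interval.
Signed functions are covered by passing to $|f|$.

For the uncentered maximal operator the corresponding bound holds on each interval between two points where the maximal function touches $f$.
Bilz and Weigt noticed that for $\M$ this local bound fails.

\begin{example}[{see \cite{BW}}]\label{example_local}
Let $f=1_{(-3/2,-1)}+\frac251_{(-1/2,1/2)}+1_{(1,3/2)}$.
Then $f$ is constant on $[-\frac13,\frac13]$ and $\M f(\pm\frac13)=f(\pm\frac13)=\frac25$, but $\M f(0)=\frac7{15}$.
\end{example}

So already for a function with three peaks, variation that $\M$ creates in one place has to be compensated somewhere else.
We say that $f$ has \emph{at most $N$ peaks} if there are no points $x_1<y_1<x_2<\dots<y_N<x_{N+1}$ with $f(y_i)<\min\{f(x_i),f(x_{i+1})\}$ for all $i$.
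Our main result is that for three peaks the compensation always takes place.

\begin{theorem}\label{theorem_three}
Let $f:\R\to[0,\infty)$ with $\var(f)<\infty$ have at most three peaks.
Then $\var(\M f)\le\var(f)$.
\end{theorem}

Nothing is assumed about the positions, heights or shapes of the peaks, or about the depths of the valleys between them.
Our second result allows any number of peaks, as long as at most two are separated at the same level.

\begin{theorem}\label{theorem_two}
Let $f:\R\to[0,\infty)$ with $\var(f)<\infty$ be such that for every $\lambda$ the set $\{f>\lambda\}$ is a union of at most two intervals.
Then $\var(\M f)\le\var(f)$.
\end{theorem}

Both proofs use the total variation flow, which we only need for step functions.
By a \emph{step function} we mean a compactly supported, right-continuous, piecewise constant function $f:\R\to[0,\infty)$ with finitely many jumps.
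Its \emph{plateaus} are the maximal open intervals on which it is constant.
If $f\neq0$, let $z:\R\to[0,1]$ be the continuous function which equals $1$ where $f$ jumps up and $0$ where $f$ jumps down, and which is affine on the bounded plateaus and constant on the unbounded ones.
Set
\begin{equation}\label{eq_flow}
f_t=f+tz',\qquad 0\le t\le\tau,
\end{equation}
where $\tau$ is the first time at which one of the jumps vanishes.

\begin{proposition}\label{proposition_flow}
For $0\le s\le t\le\tau$ we have $\M f_t\le\M f_s$ everywhere.
\end{proposition}

This reduces \eqref{eq_conjecture} to an inequality between sums of reciprocal lengths of intervals, see Proposition~\ref{proposition_reduction}.
For Theorem~\ref{theorem_two} that inequality follows by selecting a different plateau inside each of the intervals.
For Theorem~\ref{theorem_three} such a selection exists in all but one configuration, which we treat directly.

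\section{Further variants}

\subsection{On the integers}

For $f:\Z\to[0,\infty)$ let
\[
\M_\Z f(n)=\sup_{k\geq0}\frac1{2k+1}\sum_{|j|\le k}f(n+j),
\]
and define the variation, peaks and intervals as on $\R$.
The conjecture in \cite{BCHP} concerns this operator.

\begin{corollary}
Theorems~\ref{theorem_three} and~\ref{theorem_two} also hold for $f:\Z\to[0,\infty)$ and $\M_\Z$.
\end{corollary}

\begin{proof}
Let $\tilde f=f(n)$ on $[n-\frac12,n+\frac12)$.
The map $r\mapsto\tilde f_{(n-r,n+r)}$ is constant on $(0,\frac12]$ and monotone on each $[k-\frac12,k+\frac12]$, $k\ge1$.
Hence $\M_\Z f=\M\tilde f$ on $\Z$, and $\var(\M_\Z f)\le\var(\M\tilde f)\le\var(\tilde f)=\var(f)$.
\end{proof}

\subsection{More peaks}

We do not prove \eqref{eq_conjecture} for general functions, nor for all functions with four peaks.
Propositions~\ref{proposition_flow} and~\ref{proposition_reduction} hold for any number $N$ of peaks.
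However, each pair of peaks may contribute an interval to the left hand side of \eqref{eq_lengths}, while the right hand side has only $2N-1$ terms.
For $N=3$ there is at most one interval too many, and our direct argument handles only that one.

\section{Regularity of centered maximal functions}

For the uncentered maximal operator on $\R$, a variation bound was proved by Tanaka \cite{Tanaka} and the sharp constant $1$ by Aldaz and P\'erez L\'azaro \cite{AP}.
Carneiro and Svaiter \cite{CS} obtained the constant $1$ for the maximal operators of the Gauss and Poisson kernels, and Ramos \cite{Ramos} for nontangential operators of aperture at least $\frac13$.
In these cases the maximal function has no strict local maximum away from the set where it touches $f$.
Example~\ref{example_local} shows that $\M$ lacks this property.

For $\M$ itself, Bilz and Weigt \cite{BW} proved \eqref{eq_conjecture} for characteristic functions, and more generally when $f(x)\in\{0,\M f(x)\}$ for almost every $x$.
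Hagelstein, Kosz and Stempak \cite{HKS} proved it for simple functions with gaps between their pieces.
Carneiro and Weigt \cite{CW} extended the case of characteristic functions to all radially decreasing kernels.
These results use that $f$ vanishes between its peaks.
In Theorems~\ref{theorem_three} and~\ref{theorem_two} the valleys may lie at different positive heights.

On the integers, Temur \cite{Temur} proved the analogue of Kurka's theorem, and Madrid \cite{Madrid} found the sharp bound for $\var(\M_\Z f)$ in terms of $\|f\|_1$.
Endpoint gradient bounds for the centered operator in higher dimensions appear in the recent preprints \cite{OpenAI,Long}.

Several of our ingredients are known.
Comparing an optimal interval with intervals that share one of its endpoints is a standard device, see \cite{Kurka,BW,Madrid}.
Formula \eqref{eq_flow} is the explicit form of the total variation flow of a step function, see \cite{BF}.
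The inequality $\M f(y)\le\mu$ compares a primitive of $f-\mu$ with its reflection in $y$.
Thus Proposition~\ref{proposition_flow} is an instance of Aleksandrov's reflection principle for parabolic flows, see \cite{CG}.
We are not aware of an earlier use of this flow for maximal functions.

\section{Proofs of the main results}

We begin with the tools common to both theorems.
Then we prove Theorem~\ref{theorem_two}, which is the easier one, and finally Theorem~\ref{theorem_three}.

Let $f\ne0$ be a step function.
We call a bounded plateau a \emph{top} if it is higher than both its neighbors, and a \emph{bottom} if it is lower than both.
Tops and bottoms alternate, and we denote them from left to right by $P_1,V_1,P_2,\dots,V_{N-1},P_N$.
Then
\[
\frac12\var(f)=\sum_{k=1}^Nf_{P_k}-\sum_{k=1}^{N-1}f_{V_k}.
\]
The derivative $z'$ equals $-1/|P_k|$ on $P_k$ and $1/|V_k|$ on $V_k$, and it vanishes on all other plateaus.
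Hence $0<\tau<\infty$, each $f_t$ is nonnegative, and
\begin{equation}\label{eq_rate}
\frac12\var(f_t)=\frac12\var(f)-t\Lambda(f),
\qquad
\Lambda(f):=\sum_{k=1}^N\frac1{|P_k|}+\sum_{k=1}^{N-1}\frac1{|V_k|}.
\end{equation}
For $t<\tau$ the function $f_t$ has the same tops, the same bottoms and the same function $z$ as $f$.

\subsection{Proof of Proposition~\ref{proposition_flow}}

\begin{proof}
It suffices to consider $s=0$.
Let $y\in\R$, $\mu=\M f(y)>0$ and
\[
E_t(r)=\int_{y-r}^{y+r}(f_t-\mu)=E_0(r)+t\bigl(z(y+r)-z(y-r)\bigr).
\]
We know $E_0\le0$ and have to show $E_t\le0$.
The function $E_t$ is piecewise affine, vanishes at $0$ and tends to $-\infty$.
Assume its maximum is positive and let $r>0$ be the largest maximizer.
Then the slope $f_t(y+r)+f_t(y-r)-2\mu$ strictly decreases at $r$.
That means $f_t$, and hence $f$, jumps down at $y+r$ or jumps up at $y-r$.
So $z(y+r)=0$ or $z(y-r)=1$, and in both cases $E_t(r)\le E_0(r)\le0$, a contradiction.
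\end{proof}

\subsection{Optimal chains}

A \emph{chain} is a sequence $I_1,y_1,I_2,\dots,y_{n-1},I_n$ of bounded open intervals $I_i$ with centers $x_i$, and of points $y_i\in[x_i,x_{i+1}]$.
Its \emph{value} is
\[
\sum_{i=1}^nf_{I_i}-\sum_{i=1}^{n-1}\M f(y_i).
\]
For a step function $f$ the maximal function is nonnegative and vanishes at $\pm\infty$.
Therefore $\frac12\var(\M f)$ is the supremum of the values of all chains.

\begin{lemma}\label{lemma_chain}
Every step function $f\ne0$ has a chain of value $\frac12\var(\M f)$ in which every interval $I=(a,b)$ has the following properties.
\begin{enumerate}
\item[(i)] $f_I>\M f(y)$ for each point $y$ next to $I$ in the chain.
\item[(ii)] $f$ jumps up at $a$ and down at $b$, with $f(a-)\le f_I\le f(a+)$ and $f(b-)\geq f_I\geq f(b+)$.
\end{enumerate}
\end{lemma}

We call such a chain \emph{optimal}.
By (i) it satisfies $x_i<y_i<x_{i+1}$.

\begin{proof}
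Take a chain of positive value.
We modify it without decreasing its value.
Whenever (i) fails we delete $I$ and $y$.
Once (i) holds, all averages $f_{I_i}$ are positive.
Assume that an endpoint of some $I_i$ lies in a plateau.
While it moves in that plateau, $f_{I_i}$ is constant or strictly monotone.
In the first case the plateau is bounded and we move the endpoint outwards.
In the second case we move it so that $f_{I_i}$ increases.
We stop when the endpoint reaches a jump, or when the center reaches a neighboring point of the chain, in which case (i) fails and we delete again.
After finitely many steps (i) holds and all endpoints are jumps.

There are only finitely many sequences of intervals with endpoints at jumps and strictly increasing centers.
Since $\M f$ is lower semicontinuous, it attains its minimum on each $[x_i,x_{i+1}]$.
Hence there is a chain of maximal value, and we apply the above modification to it.
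Then no small move of an endpoint can increase $f_{I_i}$, which gives (ii).
\end{proof}

An interval $I=(a,b)$ of an optimal chain has \emph{type} $(k,l)$ if $P_k$ is the first and $P_l$ the last top it contains.
By (ii), $f$ is nondecreasing on $(a,\sup P_k)$ and nonincreasing on $(\inf P_l,b)$, so that
\begin{equation}\label{eq_flanks}
f\geq f_I\qquad\text{on }(a,\sup P_k)\cup(\inf P_l,b).
\end{equation}
In particular, an interval of type $(k,k)$ equals $P_k$.

\begin{lemma}\label{lemma_separated}
Let $I,I'$ be two different intervals of an optimal chain with $f_{I'}\le f_I$.
Then $I$ cannot be deformed continuously into $I'$ through intervals with average at least $f_{I'}$.
Moreover, $I$ and $I'$ have different types.
\end{lemma}

\begin{proof}
Let $y$ be the point of the chain next to $I'$ on the side of $I$.
Such a deformation would pass through an interval centered at $y$, contradicting $\M f(y)<f_{I'}$.

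Assume $I$ and $I'$ have the same type.
Then their left endpoints lie in a common stretch on which $f$ is nondecreasing, and their right endpoints in a common stretch on which it is nonincreasing.
By (ii) for $I'$, the integral of $f-f_{I'}$ does not decrease while we move the endpoints of $I$ to those of $I'$.
It is nonnegative at the start, which contradicts the first part.
\end{proof}

\begin{proposition}\label{proposition_reduction}
Let $\mathcal F$ be a set of step functions which with each $f\ne0$ contains all $f_t$, $0\le t\le\tau$.
Assume that each $f\in\mathcal F$ with $\var(\M f)>\var(f)$ has an optimal chain with
\begin{equation}\label{eq_lengths}
\sum_{i=1}^n\frac1{|I_i|}\le\Lambda(f).
\end{equation}
Then \eqref{eq_conjecture} holds for all $f\in\mathcal F$.
\end{proposition}

\begin{proof}
Assume $f\in\mathcal F$ is a counterexample with the least number of jumps, and set
\[
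\Delta(t)=\frac12\var(\M f_t)-\frac12\var(f_t).
\]
Then $\Delta(0)>0\geq\Delta(\tau)$.
The number of intervals in an optimal chain of $f_t$ is bounded in terms of the number of jumps of $f$.
The value of a chain of bounded length is uniformly Lipschitz in $t$, so $\Delta$ is continuous.
Let $s<\tau$ be the last time with $\Delta(s)\geq\Delta(0)$, take an optimal chain of $f_s$ which satisfies \eqref{eq_lengths}, and let $s<t\le\tau$.

By (ii), $z$ equals $1$ at the left and $0$ at the right endpoint of $I_i$.
Hence $(f_t)_{I_i}=(f_s)_{I_i}-(t-s)/|I_i|$.
By Proposition~\ref{proposition_flow} we have $\M f_t(y_i)\le\M f_s(y_i)$.
Evaluating the same chain for $f_t$ we obtain
\[
\frac12\var(\M f_t)\geq\frac12\var(\M f_s)-(t-s)\Lambda(f).
\]
By \eqref{eq_rate} this means $\Delta(t)\geq\Delta(s)$, contradicting the choice of $s$.
\end{proof}

\begin{lemma}\label{lemma_approximation}
It suffices to prove Theorems~\ref{theorem_three} and~\ref{theorem_two} for step functions.
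Moreover, the assumption of either theorem passes from a step function $f\neq0$ to all $f_t$.
\end{lemma}

\begin{proof}
The assumption of Theorem~\ref{theorem_two} says that there are no points $x_1<y_1<x_2<y_2<x_3$ with $\max_if(y_i)<\min_if(x_i)$.
If such points exist for $f_t$ with $t<\tau$, then we can take the $x_i$ in tops and the $y_i$ in bottoms.
Since tops sink and bottoms rise, the same points then work for $f$.
The number of peaks does not change for $t<\tau$.
Both assumptions are preserved under pointwise limits, so they also hold at $t=\tau$.

Now let $f$ be as in either theorem and let $\xi_0<\dots<\xi_m$.
For large $n$ partition $[-n,n)$ into half-open cells of length at most $1/n$ such that each $\xi_j$ is an endpoint of a cell.
Let $g_n$ equal the value of $f$ at the midpoint on each cell, and $0$ outside $[-n,n)$.
Then $g_n$ is a step function which satisfies the same assumption as $f$.

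We have $\|g_n-f1_{[-n,n)}\|_1\le\var(f)/n$.
Since $f$ has one-sided limits, for each $\varepsilon>0$ there is a neighborhood of $\xi_j$ on which $|g_n-f|\le\varepsilon$ almost everywhere for all large $n$.
Together with $\M(f1_{[-n,n)})\to\M f$ this gives $\M g_n(\xi_j)\to\M f(\xi_j)$.
Let $\alpha_n$ and $\beta_n$ be the values of $g_n$ on the first and the last cell.
The function $\M g_n$ is at least that large at the midpoints of these cells and vanishes at $\pm\infty$.
So if \eqref{eq_conjecture} holds for $g_n$ then
\[
\alpha_n+\beta_n+\sum_{j=1}^m|\M g_n(\xi_j)-\M g_n(\xi_{j-1})|
\le\var(\M g_n)\le\var(g_n)\le\alpha_n+\beta_n+\var(f).
\]
We cancel $\alpha_n+\beta_n$ and let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem_two}}

\begin{proof}
By Lemma~\ref{lemma_approximation} and Proposition~\ref{proposition_reduction} it suffices to prove \eqref{eq_lengths} for an optimal chain of a step function $f\ne0$ which satisfies the assumption.
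For that we select a top or a bottom in each interval of the chain, such that none is selected twice.

In an interval of type $(k,k)$ we select $P_k$.
On any other interval $I$ the function $f$ is not constant, so $I$ meets $\{f<f_I\}$.
By \eqref{eq_flanks}, $I$ contains a bounded component $G_I$ of that set.
It is the only bounded component, because $\{f\geq f_I\}$ consists of at most two intervals.
We select a bottom in $G_I$.

Assume the same bottom is selected in two intervals $I$ and $I'$ with $f_{I'}\le f_I$.
Then $G_{I'}\subset G_I$.
Let $U$ be the convex hull of $\{f\geq f_{I'}\}$.
Both $I$ and $I'$ contain $G_{I'}$ and are contained in $U$, and $f\geq f_{I'}$ on $U\setminus G_{I'}$.
Hence enlarging $I$ to $U$ and then shrinking $U$ to $I'$ is a deformation through intervals with average at least $f_{I'}$.
This contradicts Lemma~\ref{lemma_separated}.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem_three}}

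Let $f$ be a step function with at most three tops, and take an optimal chain for which \eqref{eq_lengths} fails.
By Lemma~\ref{lemma_approximation} and Proposition~\ref{proposition_reduction} it suffices to prove \eqref{eq_conjecture} for this $f$.

\subsubsection*{The remaining configuration}

By Lemma~\ref{lemma_separated} each type occurs at most once.
An interval of type $(k,k)$ contains $P_k$, one of type $(k,k+1)$ contains $V_k$, and one of type $(1,3)$ contains all tops and bottoms.
So the failure of \eqref{eq_lengths} means that $N=3$ and that all six types occur.
From now on we write
\[
I_1=(a_1,b_1),\qquad I_2=(a_2,b_2),\qquad I=(a,b)
\]
for the intervals of type $(1,2)$, $(2,3)$ and $(1,3)$.
We denote their lengths by $L_1,L_2,T$ and the averages of $f$ over them by $\lambda_1,\lambda_2,\lambda$.
We also write $V_k=(v_k,v_k')$ and $h_k=f_{V_k}$.
The failure of \eqref{eq_lengths} now reads
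\begin{equation}\label{eq_failure}
\Bigl(\frac1{|V_1|}-\frac1{L_1}\Bigr)+\Bigl(\frac1{|V_2|}-\frac1{L_2}\Bigr)<\frac1T.
\end{equation}

An interval $J$ of type $(k,l)$ with $k<l$ comes after $P_k$ in the chain.
Otherwise the point $y$ following $J$ would lie in $(\inf J,\sup P_k)$, and \eqref{eq_flanks} would give $\M f(y)\geq f_J$.
Similarly $J$ comes before $P_l$.
After a reflection we may assume that $I$ comes after $P_2$.

Then $I$ comes before $I_2$.
Indeed, otherwise the point $y$ between them satisfies $b_2<2y-a_2<b$.
By \eqref{eq_flanks} we have $f\geq\lambda$ on $(b_2,b)$, and hence $\lambda_2\geq f(b_2+)\geq\lambda$.
So the interval $(a_2,2y-a_2)$ gives $\M f(y)\geq\lambda$, a contradiction.
The chain is therefore
\[
P_1,\ y_1,\ I_1,\ y_2,\ P_2,\ y_3,\ I,\ y_4,\ I_2,\ y_5,\ P_3.
\]
With $\mu_i=\M f(y_i)$ and
\[
D_1=\mu_1+\mu_2-\lambda_1-h_1,
\qquad
D_2=\mu_3+\mu_5-\lambda_2-h_2,
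\]
the bound \eqref{eq_conjecture} is equivalent to
\begin{equation}\label{eq_goal}
\lambda-\mu_4\le D_1+D_2.
\end{equation}
We will compare both sides to the mass $m$ of the first peak.
Set
\[
m=\int_a^{v_1}(f-h_1),
\qquad
H=\max\{h_1-h_2,0\},
\qquad
w=a_2-a,
\qquad
x=\frac{a+b}2.
\]
Since $a_2<y_3<x$ we have $w<T/2$.

\begin{lemma}\label{lemma_gain}
We have $\mu_4>h_1$ and $(\lambda-\mu_4)T\le m$.
\end{lemma}

\begin{proof}
Let $B=\max\{b,b_2\}$ and $c=2y_4-B$, so that $c<a_2$.
Between $b$ and $b_2$ we have $f\geq\min\{\lambda,\lambda_2\}>\mu_4$ by \eqref{eq_flanks}.
If $c\le a$ then $b<2y_4-a\le B$, and $f$ would have average larger than $\mu_4$ on $(a,2y_4-a)$.
Hence $a<c<a_2$.
From
\[
\int_c^B(f-\mu_4)\le0,
\qquad
\int_{a_2}^B(f-\mu_4)>0,
\qquad
\int_a^B(f-\mu_4)\geq(\lambda-\mu_4)T
\]
we obtain a point $\xi\in(c,a_2)$ with $f(\xi)<\mu_4$, and $(\lambda-\mu_4)T\le\int_a^c(f-\mu_4)$.
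By \eqref{eq_flanks} the point $\xi$ lies between $P_1$ and $P_2$, so $h_1<\mu_4<\lambda$.
In particular $f\geq h_1$ on $(a,v_1)$.
If $c>v_1$ then $f\le f(\xi)<\mu_4$ on $(v_1,c)$, because $f$ is nondecreasing on $(v_1,a_2)$.
In any case $\int_a^c(f-\mu_4)\le m$.
\end{proof}

By \eqref{eq_flanks} we have $f\geq\min\{\lambda_k,h_k\}$ on $I_k$, which forces $\lambda_k\geq h_k$.
Since $y_3\in I_2$, also $\lambda>\mu_3\geq h_2$.
Together with $\lambda>h_1$ this yields
\begin{equation}\label{eq_floors}
f\geq h_1\text{ on }(\min\{a,a_1\},b_1),
\qquad
f\geq h_2\text{ on }(a_2,\max\{b,b_2\}).
\end{equation}

\subsubsection*{Estimates in one valley}

Let $(y,y')=(y_1,y_2)$ if $k=1$ and $(y,y')=(y_3,y_5)$ if $k=2$, and set $\mu=\M f(y)$ and $\mu'=\M f(y')$.
Both points lie between the centers of $P_k$ and $P_{k+1}$, on opposite sides of the center of $I_k$.
By monotonicity $f\le\mu$ on $(y,v_k')$ and $f\le\mu'$ on $(v_k,y')$.
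Hence for all $c<y$ and $c'>y'$
\begin{equation}\label{eq_reflection}
\int_c^{\max\{2y-c,v_k\}}(f-\mu)\le0,
\qquad
\int_{\min\{2y'-c',v_k'\}}^{c'}(f-\mu')\le0.
\end{equation}
We will use the subintervals $K=(a_k,2y-a_k)$ and $K'=(2y'-b_k,b_k)$ of $I_k$, which are centered at $y$ and $y'$.

The remaining arguments are unaffected if we subtract the same constant from $f$ and from all the numbers $h_k,\lambda_k,\lambda,\mu_i$.
When we work in $I_k$ we normalize in this way to $h_k=0$.
Then $f\geq0$ on $I_k$ and $\mu,\mu'\geq0$.

\begin{lemma}\label{lemma_valley}
Let $h_k=0$.
\begin{enumerate}
\item[(a)] If $\mu<\lambda_k$ then $K\cup K'=I_k$. In any case $D_k\geq0$.
\item[(b)] If $\eta\geq0$ and $f\geq-\eta$ on $(b_k,2y'-a_k)$ then
\[
2\mu'+\eta\geq\lambda_k+\frac1{L_k}\int_{K'}f
\qquad\text{and}\qquad
2D_k+\eta\geq\mu.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\mu'<\lambda_k$.
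If $K$ and $K'$ are disjoint then the rest of $I_k$ lies in $(y,y')$, where $f\le\max\{\mu,\mu'\}$.
It follows that $\lambda_k\le\max\{\mu,\mu'\}$, and so $\mu\geq\lambda_k$.
This proves the first claim.
Whether or not $\mu<\lambda_k$, we obtain
\begin{equation}\label{eq_cover}
\lambda_kL_k-\int_{K'}f\le\mu L_k.
\end{equation}
Since $\int_{K'}f\le\mu'L_k$, this gives $D_k\geq0$.

The intervals $(a_k,2y'-a_k)$ and $K'$ are centered at $y'$ and have total length $2L_k$.
The first one exceeds $I_k$ by at most $L_k$.
Adding the integrals of $f$ over them we get
\[
2\mu'L_k\geq\lambda_kL_k-\eta L_k+\int_{K'}f.
\]
This is the first inequality in (b), and the second follows from \eqref{eq_cover}.
\end{proof}

\begin{lemma}\label{lemma_first}
We have $2y_2-a_1\le b$ and $m\le(b_1-a)(2D_1+H)$.
\end{lemma}

\begin{proof}
Assume $2y_2-a_1>b$.
Then $a_1<2y_2-b<a$.
By \eqref{eq_flanks} we have $f\geq\lambda_1$ on $(a_1,a)$, and hence $\lambda\geq f(a-)\geq\lambda_1$.
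So the interval $(2y_2-b,b)$ gives $\mu_2\geq\lambda_1$, a contradiction.

Normalize to $h_1=0$.
By the first claim and \eqref{eq_floors}, Lemma~\ref{lemma_valley}(b) applies with $k=1$ and $\eta=H$.
If $2y_1-a\le b_1$ then \eqref{eq_reflection} with $c=a$ gives
\[
m\le(b_1-a)\mu_1\le(b_1-a)(2D_1+H).
\]
Otherwise $a<2y_1-b_1<a_1$, so $f\geq0$ on $(2y_1-b_1,b_1)$.
This interval and $K$ are centered at $y_1$ and have total length $2L_1$, so that $2\mu_1\geq\lambda_1+L_1^{-1}\int_Kf$.
We add the first inequality of Lemma~\ref{lemma_valley}(b) and use $K\cup K'=I_1$, which holds since $\mu_1<\lambda_1$.
The result is $2\mu_1+2\mu_2+H\geq3\lambda_1$, that is, $2D_1+H\geq\lambda_1$.
Finally, $f\le f(a_1-)\le\lambda_1$ on $(a,a_1)$, and therefore $m\le\int_a^{b_1}f\le(b_1-a)\lambda_1$.
\end{proof}

\subsubsection*{The second valley}

Lemma~\ref{lemma_first} is weak if the second valley is much deeper than the first.
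We will show that then $D_2$ is large.
For this we use \eqref{eq_failure}, which forces the bottoms to be long.

\begin{lemma}\label{lemma_geometry}
We have
\begin{equation}\label{eq_geometry}
b_1-a\le\frac{wT}{T-w}
\qquad\text{and}\qquad
1-\frac{v_2-a_2}{L_2}\geq\frac T{2T-w}.
\end{equation}
If $b_1>x$ then $L_2\geq4(x-a_2)$.
\end{lemma}

\begin{proof}
Both brackets in \eqref{eq_failure} are nonnegative, so each is less than $1/T$.
Using $|V_1|\le w$, the first one gives
\[
b_1-a_2\le L_1-|V_1|\le\frac{|V_1|^2}{T-|V_1|}\le\frac{w^2}{T-w},
\]
and adding $w$ proves the first claim.
Let $L=\min\{b,b_2\}-a_2=\min\{T-w,L_2\}$.
Then $v_2-a_2\le L-|V_2|$ and $1/|V_2|\le1/L+1/T$, so that
\[
1-\frac{v_2-a_2}{L_2}\geq\frac{|V_2|}L\geq\frac T{T+L}\geq\frac T{2T-w}.
\]
Finally let $b_1>x$ and $\delta=x-a_2>0$.
Then $|V_k|+\delta\le L_k$ for $k=1,2$, and $|V_1|+\delta\le T/2$.
If $L_2<4\delta$, then the left hand side of \eqref{eq_failure} is at least
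\[
\frac\delta{|V_1|(|V_1|+\delta)}+\frac\delta{L_2(L_2-\delta)}
\geq\frac{4\delta}{T^2}+\frac1{12\delta}\geq\frac2{\sqrt3\,T}>\frac1T,
\]
a contradiction.
\end{proof}

Normalize to $h_2=0$ and set
\[
m_2=\int_{a_2}^{v_2}f,
\qquad
m_3=\int_{v_2'}^{b_2}f,
\qquad
\ell=\max\{2(y_3-a_2),v_2-a_2\}.
\]
Then $\lambda_2L_2=m_2+m_3$.
By \eqref{eq_reflection} with $c=a_2$ and $c'=b_2$ we have $m_2\le\mu_3\ell$ and $m_3\le\mu_5L_2$.
Hence
\begin{equation}\label{eq_D2}
D_2\geq\mu_3-\frac{m_2}{L_2}\geq\mu_3\Bigl(1-\frac\ell{L_2}\Bigr).
\end{equation}

\begin{lemma}\label{lemma_second}
If $h_1\geq h_2$ then $m+Hw\le(2T-w)D_2$.
\end{lemma}

\begin{proof}
We keep $h_2=0$, so that $h_1=H$.
By \eqref{eq_floors} we have $f\geq0$ on $I\cup I_2$, and $A:=\int_a^{a_2}f\geq m+Hw$.
We show $A\le(2T-w)D_2$.

First consider the case that $\ell=v_2-a_2$ or $2y_3-a\le b_2$.
We claim that then
\begin{equation}\label{eq_short}
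1-\frac\ell{L_2}\geq\frac{2w}{2T-w}.
\end{equation}
If $\ell=v_2-a_2$, this follows from \eqref{eq_geometry} and $2w\le T$.
Otherwise $\ell+w=2y_3-a-a_2\le L$ with $L=\min\{T-w,L_2\}$, and so $1-\ell/L_2\geq w/L\geq w/(T-w)$.
This proves \eqref{eq_short}.

By \eqref{eq_reflection} with $c=a$ we have $A+m_2\le\mu_3\min\{T,\ell+2w\}$.
In view of \eqref{eq_D2} it suffices to show
\[
\mu_3\min\{T,\ell+2w\}-m_2\le(2T-w)\Bigl(\mu_3-\frac{m_2}{L_2}\Bigr).
\]
Both sides are affine in $m_2\in[0,\mu_3\ell]$.
For $m_2=0$ the inequality follows from $T\le2T-w$, and for $m_2=\mu_3\ell$ it follows from \eqref{eq_short}.

It remains to consider the case that $\ell=2(y_3-a_2)$ and $e:=2y_3-a-b_2>0$.
Then $\ell=L_2-w+e$ and $b_2+e<b$, and in particular $w+L_2\le T$.
On $(b_2,b)$ we have $f\geq\lambda>\mu_3$.
Since $(a,b_2+e)$ is centered at $y_3$, it follows that $\int_a^{b_2}(f-\mu_3)\le0$.
That means
\begin{equation}\label{eq_A}
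A\le\mu_3w+(\mu_3-\lambda_2)L_2=\mu_3w-\mu_5L_2+L_2D_2.
\end{equation}

If $2y_5-a_2\le b$, then Lemma~\ref{lemma_valley}(b) with $k=2$ and $\eta=0$ gives $\mu_3\le2D_2$.
So \eqref{eq_A} yields $A\le(2w+L_2)D_2\le(2T-w)D_2$.

If $2y_5-a_2>b$, then $e<L_2$ and $2y_5-(b_2+e)>a_2$.
Hence \eqref{eq_reflection} with $c'=b_2+e$ gives
\[
m_3+\mu_3e\le\mu_5(L_2+e)\le2\mu_5L_2.
\]
Adding $m_2\le\mu_3(L_2-w+e)$ we obtain $\mu_3w-\mu_5L_2\le L_2D_2$.
Now \eqref{eq_A} yields $A\le2L_2D_2\le(2T-w)D_2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq_goal}, and hence of Theorem~\ref{theorem_three}]
We drop the normalizations.
By Lemma~\ref{lemma_gain} it suffices to show $m/T\le D_1+D_2$.
Recall that $D_1,D_2\geq0$.

Let $h_1\geq h_2$.
Lemma~\ref{lemma_first} and \eqref{eq_geometry} give $(T-w)m/T\le w(2D_1+H)$.
By Lemma~\ref{lemma_second} and $w\le T/2$ we conclude
\[
\frac mT=\frac{m+(T-w)m/T}{2T-w}\le\frac{m+Hw+2wD_1}{2T-w}\le D_2+\frac23D_1.
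\]

Now let $h_1<h_2$, so that $H=0$.
If $b_1\le x$, then Lemma~\ref{lemma_first} gives $m\le TD_1$.
So assume $b_1>x$.
Then $y_3\in(\inf P_2,b_1)$, and by \eqref{eq_flanks} and \eqref{eq_floors}
\[
\mu_3\geq\lambda_1\geq f(b_1+)\geq h_2.
\]
By Lemma~\ref{lemma_geometry} we have $\ell\le L_2/2$, so \eqref{eq_D2} gives $D_2\geq\frac12(\mu_3-h_2)\geq\frac12(\lambda_1-h_2)$.
The interval $(a_1,2y_2-a_1)$ consists of $I_1$ and a piece of length at most $L_1$.
On that piece $f\geq h_2$ by Lemma~\ref{lemma_first} and \eqref{eq_floors}.
Hence $\mu_2\geq\frac12(\lambda_1+h_2)$, and therefore
\[
D_1+D_2\geq\mu_1-h_1.
\]
Finally, $f\geq h_1$ on $I$ and $2y_1-a<b$, so \eqref{eq_reflection} with $c=a$ gives $m\le(\mu_1-h_1)T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
J.~M. Aldaz and J.~P\'erez L\'azaro.
Functions of bounded variation, the derivative of the one dimensional maximal function, and applications to inequalities.
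\emph{Trans. Amer. Math. Soc.} 359 (2007), 2443--2461.

\bibitem{BW}
C.~Bilz and J.~Weigt.
The one-dimensional centred maximal function diminishes the variation of indicator functions.
arXiv:2107.12404.

\bibitem{BCHP}
J.~Bober, E.~Carneiro, K.~Hughes and L.~B. Pierce.
On a discrete version of Tanaka's theorem for maximal functions.
\emph{Proc. Amer. Math. Soc.} 140 (2012), 1669--1680.

\bibitem{BF}
M.~Bonforte and A.~Figalli.
Total variation flow and sign fast diffusion in one dimension.
\emph{J. Differential Equations} 252 (2012), 4455--4480.

\bibitem{CS}
E.~Carneiro and B.~F. Svaiter.
On the variation of maximal operators of convolution type.
\emph{J. Funct. Anal.} 265 (2013), 837--865.

\bibitem{CW}
E.~Carneiro and J.~Weigt.
On the variation and asymptotics of maximal functions.
arXiv:2610.18544.

\bibitem{CG}
B.~Chow and R.~Gulliver.
Aleksandrov reflection and nonlinear evolution equations, I: The $n$-sphere and $n$-ball.
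\emph{Calc. Var. Partial Differential Equations} 4 (1996), 249--264.

\bibitem{HKS}
P.~Hagelstein, D.~Kosz and K.~Stempak.
Variation of the one-dimensional centered maximal operator on simple functions with gaps between pieces.
arXiv:2407.06734.

\bibitem{Kurka}
O.~Kurka.
On the variation of the Hardy--Littlewood maximal function.
\emph{Ann. Acad. Sci. Fenn. Math.} 40 (2015), 109--133.

\bibitem{Long}
Z.~Long.
Endpoint gradient bounds for centered convex maximal operators and probability kernels.
arXiv:2610.35760.

\bibitem{Madrid}
J.~Madrid.
Sharp inequalities for the variation of the discrete maximal function.
arXiv:1512.04112.

\bibitem{OpenAI}
OpenAI.
An endpoint gradient bound for the centered disk maximal operator.
Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Ramos}
J.~P.~G. Ramos.
Sharp total variation results for maximal functions.
arXiv:1703.00362.

\bibitem{Tanaka}
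H.~Tanaka.
A remark on the derivative of the one-dimensional Hardy--Littlewood maximal function.
\emph{Bull. Austral. Math. Soc.} 65 (2002), 253--258.

\bibitem{Temur}
F.~Temur.
On regularity of the discrete Hardy--Littlewood maximal function.
arXiv:1303.3993.

\end{thebibliography}

\end{document}
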